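\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\ssp}{ssp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Separating Path Systems of Size at most $7n$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Let $\ssp(G)$ be the least number of paths in a graph $G$ such that, given any edge $e$ and any other edge $f$, one of the paths uses $e$ but not $f$. Cranston, Noyman, and Yu recently showed that $\ssp(G)\le 7.75n$ whenever $G$ has $n$ vertices. We give a shorter proof, which relies on no outside results and yields $\ssp(G)\le 7n$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{(strongly) separating path system} of a graph $G$ is a family of paths in $G$ such that, given any edge $e$ and any other edge $f$, one of the paths uses $e$ but not $f$. Let $\ssp(G)$ denote the least size of such a family. The study of these systems goes back to a 2013 question of Katona (see~\cite{FKKLN}).

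Balogh, Csaba, Martin, and Pluh\'ar~\cite{BCMP} conjectured that $\ssp(G)=O(n)$ for $n$-vertex graphs $G$. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN} made the same conjecture for a weaker notion of separation. After Letzter~\cite{Letzter} reached $O(n\log^\star n)$, the first linear bound, $19n$, was found by Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS}. Liu, Xu, and Yang~\cite{LXY} lowered the coefficient to $10$, and Cranston, Noyman, and Yu~\cite{CNY} lowered it to $7.75$.

Some graphs need far fewer paths; for instance, $\ssp(K_n)\le n+9$ by a result of Kontogeorgiou and Stein~\cite{KS}. On the other hand, disjoint copies of $K_4$ show that the general coefficient is at least $5/4$ (see~\cite{LXY}). Our aim is a simple proof of the bound in~\cite{CNY}, and the argument gives slightly more.

\begin{theorem}\label{main}
If $G$ is an $n$-vertex graph, then $\ssp(G)\le 7n$. In particular, $\ssp(G)\le 7.75n$.
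\end{theorem}

As in~\cite{BBDNS}, we find a set $S$ by P\'osa rotations, deal with the edges that meet $S$, and apply induction to $G-S$. Writing $s=|S|$, we proceed as follows.
\begin{itemize}
\item Find a cycle $C$ through $S$ and all of its neighbors (Section~\ref{sec:posa}).
\item Sort the edges that meet $S$ and lie off $C$ into $2s$ nested classes. Sort them again into $3s$ nested classes, each sharing at most one edge with each class of the first kind (Section~\ref{sec:labels}).
\item Take two paths through each class of the first kind and one path through each class of the second kind, for a total of $2\cdot 2s+3s=7s$ paths (Section~\ref{sec:proof}).
\end{itemize}

The proof in~\cite{CNY} combines contraction and lifting lemmas with three earlier results: Fan's path covering theorem~\cite{Fan}, a theorem of Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng on $2$-degenerate graphs (see~\cite[Theorem~2]{CNY}), and the $5r/2$ routing lemma of~\cite{LXY}. We need none of these, mainly because the two zigzag paths through a nested class are \emph{complementary} (Lemma~\ref{zigzag}). Their intersection is exactly the class, so no path cover is required. Their union contains a long subpath of $C$, and by choosing these subpaths well we separate the edges of $C$ that meet $S$ at no further cost. Finally, since every edge to be sorted has an end in $S$, only $3s$ classes of the second kind are needed, and this replaces the routing lemma.

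Several ingredients are borrowed. Zigzags through nested edges, and classes defined by the forms $p+q$ and $p+2q$, come from~\cite{BBDNS}. Liu, Xu, and Yang~\cite{LXY} take sums modulo the number of labels, and note that a zigzag can start on either side. Botler and Naia~\cite{BN} route along a cycle through $S$ and its neighbors. The idea of treating each stretch between consecutive vertices of $S$ as a single position is due to Cranston, Noyman, and Yu~\cite{CNY}. We prove everything that we use.

\section{Preliminaries}\label{sec:prelim}

We allow paths with a single vertex, and write $Q[x,y]$ for the subpath of a path $Q$ between $x$ and $y$. A family of paths \emph{isolates} an edge $e$ if $\{e\}$ is the intersection of the edge sets of one or more of its members. A family that isolates every edge is a separating path system.

A set $M$ of edges is \emph{nested along} a path $Q$ if $M\cap E(Q)=\emptyset$ and $M=\{a_1b_1,\dots,a_tb_t\}$, where $t\ge0$ and $a_1,\dots,a_t,b_t,\dots,b_1$ are distinct vertices occurring in this order on $Q$.

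\begin{lemma}[Zigzag]\label{zigzag}
If $M$ is nested along $Q$, then there are paths $Z$ and $Z'$ with
\[
E(Z)\cap E(Z')=M\qquad\text{and}\qquad E(Z)\cup E(Z')=E(Q)\cup M.
\]
\end{lemma}

\begin{proof}
If $M=\emptyset$, take $Q$ and a one-vertex path. Otherwise, since $a_tb_t\notin E(Q)$, some vertex $c$ lies strictly between $a_t$ and $b_t$ on $Q$. Let $a_0$ and $b_0$ be the first and last vertices of $Q$, and let $a_{t+1}=b_{t+1}=c$. Define
\begin{align*}
Z&=Q[a_0,a_1],\ a_1b_1,\ Q[b_1,b_2],\ b_2a_2,\ Q[a_2,a_3],\ \dots,\\
Z'&=Q[b_0,b_1],\ b_1a_1,\ Q[a_1,a_2],\ a_2b_2,\ Q[b_2,b_3],\ \dots,
\end{align*}
both ending at $c$ (see Figure~\ref{fig:zigzag}). The subpaths of $Q$ used by $Z$ are vertex-disjoint, so $Z$ is a path, and the same holds for $Z'$. Both paths contain $M$. For each $h\in\{0,\dots,t\}$, one of them uses $Q[a_h,a_{h+1}]$ and the other uses $Q[b_h,b_{h+1}]$, so each edge of $Q$ lies on exactly one of them.
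\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.3cm,line cap=round,line join=round,
  vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}]
\draw[red!35,line width=7pt]
  (0,1)--(1,1)--(1,0)--(2,0)--(2,1)--(3,1)--(3,0)--(4,0.5);
\draw[blue!30,line width=7pt]
  (6,0)--(7,0)--(7,1)--(8,1)--(8,0)--(9,0)--(9,1)--(10,0.5);
\foreach \d in {0,6}{
  \draw[thick] (\d,1)--(\d+3,1)--(\d+4,0.5)--(\d+3,0)--(\d,0);
  \foreach \h in {1,2,3}{\draw[thick,dashed] (\d+\h,0)--(\d+\h,1);}
  \foreach \h in {0,1,2,3}{
    \node[vertex,label=above:{$a_{\h}$}] at (\d+\h,1) {};
    \node[vertex,label=below:{$b_{\h}$}] at (\d+\h,0) {};
  }
  \node[vertex,label=right:{$c$}] at (\d+4,0.5) {};
}
\end{tikzpicture}
\caption{The paths $Z$ (left) and $Z'$ (right) when $t=3$. The path $Q$ is solid and $M$ is dashed.}
\label{fig:zigzag}
\end{figure}

\section{P\'osa Rotations}\label{sec:posa}

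Let $y_0\cdots y_\ell$ be a longest path of a graph. Every neighbor of $y_0$ lies on this path. If $y_i$ is such a neighbor, then $y_{i-1}\cdots y_0y_i\cdots y_\ell$ is again a longest path, and we say that it arises by a \emph{rotation}~\cite{Posa}. (When $i=1$, the path is unchanged.)

The next lemma combines the cycle used in~\cite{BN} with the observation in~\cite[Lemma~9]{CNY}. We obtain both from a single extremal choice, in the spirit of the optimal lollipops of~\cite{DMTT}.

\begin{lemma}\label{cycle}
Every graph $G$ with minimum degree at least $2$ has a cycle $C$ and a set $S\subseteq V(C)$, with $|S|\ge2$, such that each vertex of $S$ has all of its neighbors on $C$ and has at most one neighbor in each component of $C-S$.
\end{lemma}

\begin{proof}
Among all longest paths $P=x_0\cdots x_\ell$ and all indices $m$ with $x_0x_m\in E(G)$, choose a pair with $m$ maximum. Since $x_0$ has two neighbors, $m\ge2$; let $C$ be the cycle $x_0\cdots x_mx_0$. Call a path \emph{derived} if it arises from $P$ by zero or more rotations, and let $S$ be the set of first vertices of derived paths.

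By the choice of $m$, the first vertex of any longest path has all of its neighbors among the first $m+1$ vertices of that path. So a rotation only reorders these $m+1$ vertices, and on every derived path they form the set $V(C)$. Hence $C$ contains $S$ and all of its neighbors.

Let $W$ be a component of $C-S$. Since $x_0\in S$, it is a subpath of $P$. A rotation of a derived path can remove only an edge at the new first vertex, and this vertex is in $S$. So $W$ is a subpath of every derived path. Now fix $z\in S$ and a derived path $R$ starting at $z$. A rotation shows that the predecessor on $R$ of any neighbor of $z$ is in $S$. Thus only the first vertex of $W$ along $R$ can be adjacent to $z$.

Finally, $|S|\ge 2$, since otherwise $x_0$ has two neighbors in the single component of $C-S$.
\end{proof}

\section{Labeling \texorpdfstring{$C$}{C}}\label{sec:labels}

Fix $C$ and $S$ as in Lemma~\ref{cycle}, let $s=|S|$, and orient $C$. List $S$ in cyclic order as $z_0,\dots,z_{s-1}$, and let $z_s=z_0$. Let $A_i$ be the subpath of $C$ running forward from $z_i$ to $z_{i+1}$, and let $B_i$ be the subpath running forward from $z_{i+1}$ to $z_i$.

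\begin{defn}
For $0\le i<s$, give $z_i$ the \emph{label} $2i$, and give every interior vertex of $A_i$ the label $2i+1$. Labels are read modulo $2s$. By a \emph{chord} we mean an edge of $G$ that has an end in $S$ and is not an edge of $C$.
\end{defn}

By Lemma~\ref{cycle}, both ends of each chord are on $C$, and each vertex of $S$ has at most one neighbor with any given label. This has two consequences.
\begin{itemize}
\item[(a)] The two labels of a chord are distinct, at least one is even, and together they determine the chord.
\item[(b)] No chord joins $z_i$ or $z_{i+1}$ to an interior vertex of $A_i$, since an edge of $C$ already does so whenever $A_i$ has an interior vertex.
\end{itemize}

We first group the chords by the sum of their labels. For $0\le j<2s$, let $k_j=2j$ if $j<s$, and let $k_j=2j+1$ if $j\ge s$. Let $M_j$ be the set of chords whose labels sum to $k_j$ modulo $2s$.

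\begin{lemma}\label{sum}
Each chord lies in exactly one set $M_j$. For $0\le i<s$, each of $M_{2i}$ and $M_{2i+1}$ is nested along $B_i$.
\end{lemma}

\begin{proof}
Modulo $2s$, the numbers $k_j$ are $0,2,\dots,2s-2,1,3,\dots,2s-1$, which gives the first statement.

Fix $j\in\{2i,2i+1\}$, so that $4i\le k_j\le 4i+3$. Suppose a chord in $M_j$ has an end labeled $2i+1$. The label of its other end is even and is one of $2i-1,\dots,2i+2$. So that end is $z_i$ or $z_{i+1}$, contrary to (b). Hence every chord in $M_j$ has both ends on $B_i$.

Represent the labels on $B_i$ by integers from $2i+2$ to $2i+2s$; these never decrease along $B_i$. If a chord in $M_j$ has labels $p<q$, then
\[
k_j<4i+5\le p+q\le 4i+4s-1<k_j+4s,
\]
so $p+q=k_j+2s$. By (a), distinct chords of $M_j$ have distinct values of $p$. As $p$ increases, $q$ decreases, so $M_j$ is nested along $B_i$.
\end{proof}

Next, for $0\le k<3s$, let $N_k$ be the set of chords whose labels are $2i$ and $k-i$ for some integer $i$ (possibly negative) with $0<k-3i<2s$.

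\begin{lemma}\label{cross}
Each chord lies in some $N_k$. Each $N_k$ is nested along a subpath of $C$ and shares at most one chord with each $M_j$.
\end{lemma}

\begin{proof}
By (a), we can write the labels of a chord as integers $2i$ and $q$ with $0<q-2i<2s$. Adding $s$ to $i$ and $2s$ to $q$ preserves the labels and $q-2i$, and it increases $i+q$ by $3s$. So we may assume that $0\le i+q<3s$. The chord then lies in $N_{i+q}$.

Now fix $k$. By (a), each value of $i$ gives at most one chord of $N_k$. If two values $i<i'$ both give chords, then
\[
2i<2i'<k-i'<k-i<2i+2s.
\]
Thus $N_k$ is nested along the subpath of $C$ running forward from label $2i$ to label $k-i$ between the ends of its chord with least $i$. Moreover, $0<i'-i<2s$, so the label sums $k+i$ and $k+i'$ differ modulo $2s$. Hence no two chords of $N_k$ lie in the same $M_j$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

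\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n$ that some family of at most $7n$ paths isolates every edge of $G$. The case $n=0$ is trivial. For $n\ge1$, it suffices to find a nonempty set $S\subseteq V(G)$ and at most $7|S|$ paths that isolate every edge meeting $S$. Indeed, the remaining edges form $G-S$, and by induction they are isolated by at most $7(n-|S|)$ paths.

If some vertex $v$ has degree at most $1$, take $S=\{v\}$ and use the edge at $v$, if there is one, as a path. Otherwise, take $C$ and $S$ from Lemma~\ref{cycle}, with the notation of Section~\ref{sec:labels}.

\medskip
\noindent\underline{Constructing the Paths.}
For $0\le i<s$, form the path $Q_{2i}$ by adding to $B_i$ the first edge of $A_i$, and form $Q_{2i+1}$ by adding to $B_i$ the last edge of $A_i$. If $A_i$ has only one edge, instead let $Q_{2i}=Q_{2i+1}=B_i$. By Lemma~\ref{sum}, each $M_j$ is nested along $Q_j$. So Lemma~\ref{zigzag} gives paths $Z_j$ and $Z'_j$, for $0\le j<2s$, whose edge sets have intersection $M_j$ and union
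\[
F_j=E(Q_j)\cup M_j.
\]
Lemmas~\ref{zigzag} and~\ref{cross} also give paths $Y_k$, for $0\le k<3s$, with $N_k\subseteq E(Y_k)\subseteq N_k\cup E(C)$. Altogether we have $4s+3s=7s$ paths. Each edge meeting $S$ is a chord or an edge of $C$, and we treat these cases in turn.

\medskip
\noindent\underline{Isolating the Chords.}
Given a chord $e$, choose $j$ and $k$ with $e\in M_j\cap N_k$. Since $M_j$ contains no edge of $C$, Lemma~\ref{cross} gives
\[
E(Z_j)\cap E(Z'_j)\cap E(Y_k)=M_j\cap N_k=\{e\}.
\]

\medskip
\noindent\underline{Isolating the Edges of $C$ that Meet $S$.}
Let $e$ be such an edge, and let $f$ be any other edge of $G$. It suffices to find $j$ with $e\in F_j$ and $f\notin F_j$, since then $Z_j$ or $Z'_j$ uses $e$ and neither uses $f$.

Suppose first that $e$ and $f$ lie on the same $A_i$. Since $e$ meets $S$, it is the first or last edge of $A_i$. So one of $F_{2i}$ and $F_{2i+1}$ contains $e$ and no other edge of $A_i$, as required.

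Otherwise, there is an index $i$ with $e\in E(B_i)$ and $f\notin E(B_i)$. If $f$ is on $C$, choose $i$ so that $A_i$ contains $f$; if not, use $s\ge2$ to choose $i$ so that $A_i$ avoids $e$. Now $F_{2i}\cap F_{2i+1}=E(B_i)$, because $M_{2i}$ and $M_{2i+1}$ are disjoint sets of chords and $Q_{2i}$ and $Q_{2i+1}$ share no edge of $A_i$. Hence $F_{2i}$ and $F_{2i+1}$ both contain $e$, and at least one of them omits $f$.
\end{proof}

\end{document}
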